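\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{{\bar{\QQ}}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ccal}{{\mathcal C}}
\newcommand{\Ncal}{{\mathcal N}}
\newcommand{\Ocal}{{\mathcal O}}
\newcommand{\Zcal}{{\mathcal Z}}
\newcommand{\gp}{{\mathfrak p}}
\newcommand{\gq}{{\mathfrak q}}
\newcommand{\e}{\epsilon}
\newcommand{\f}{\varphi}
\newcommand{\hhat}{{\hat h}}
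\newcommand{\dhat}{{\hat\delta}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\size}[1]{\langle #1\rangle}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[The space of canonical heights]{The space of canonical heights\\ on projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical height of a morphism $\f:\PP^N\to\PP^N$ over~$\Qbar$ is
\emph{nef}: it is nonnegative and comes from a semipositive adelic metric
on~$\Ocal(1)$. We prove that, conversely, every nef height is a uniform limit
of averages of canonical heights, and that its distance to the set of canonical
heights lies between $H/(N+1)$ and~$H$, where $H$ is its arithmetic
self-intersection number. In particular, a nef height is a uniform limit of
canonical heights if and only if its small points are Zariski dense. This
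determines the completion of the space of canonical heights for the arithmetic
distance of Kawaguchi and Silverman. We also answer their question on the
distance between conjugacy classes: the infimum defining it need not be
attained.
\end{abstract}

\maketitle

\section*{Prelude}

Tate's limit turns a height that is almost compatible with a morphism into one
that is exactly compatible with it. Call and Silverman~\cite{CS} carried the
construction from abelian varieties to polarized dynamical systems, and
Zhang~\cite{Zh2} showed that the resulting height comes from an adelic metric.
Much of arithmetic dynamics has since rested on three properties of this
metric. It is semipositive, its height is nonnegative, and its points of small
height are Zariski dense. Nothing more is needed, for example, to apply Yuan's
equidistribution theorem~\cite{Yuan}. We show here that on projective space
these three properties characterize canonical heights, up to an arbitrarily
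small uniform error.

\section*{Introduction}

Fix $N\ge1$ and let $h$ be the absolute logarithmic Weil height
on~$\PP^N(\Qbar)$. A morphism $\f:\PP^N\to\PP^N$ over~$\Qbar$ of degree
$d\ge2$ has the canonical height $\hhat_\f=\lim d^{-n}h\circ\f^n$. For two
height functions we put
\[
  \delta(h_1,h_2)=\sup_{P\in\PP^N(\Qbar)}\bigl|h_1(P)-h_2(P)\bigr|.
\]
Kawaguchi and Silverman~\cite{KS} introduced the \emph{arithmetic distance}
$\dhat(\f,\psi)=\delta(\hhat_\f,\hhat_\psi)$. They proved that a ball for this
distance contains only finitely many morphisms of a given degree over a given
number field. Our aim is to describe the metric space
\[
  \Ccal=\bigl\{\hhat_\f : \f:\PP^N\to\PP^N\text{ a morphism over }\Qbar,\
  \deg\f\ge2\bigr\}
\]
formed by all degrees together.

A \emph{nef height} is a nonnegative height function~$h_G$ attached to a
semipositive adelic metric~$G$ on~$\Ocal(1)$ over a number field~$K$.
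(Section~\ref{section:nef} gives an elementary description.) We write
$H(h_G)\ge0$ for the arithmetic self-intersection number of the metric,
divided by~$[K:\QQ]$. The nef heights form a convex set~$\Ncal$. It
contains~$\Ccal$, and it also contains heights with no visible connection to
dynamics, such as the Fubini--Study height, the function~$h+1$, and
$\frac12\bigl(h(z)+h(1-z)\bigr)$ on~$\PP^1$. Our main result says that
canonical heights account for all of them.

\begin{theorem}
\label{thm:intro}
Let $h_G$ be a nef height on~$\PP^N$ defined over a number field~$K$, and let
$H=H(h_G)$.
\begin{enumerate}
\item[\upshape(a)]
For every $k\ge1$ and $\e>0$ there are morphisms
$\f_1,\ldots,\f_k:\PP^N\to\PP^N$ of degree at least~$2$, defined over~$K$,
such that
\[
  -\e\le h_G-\frac1k\sum_{t=1}^k\hhat_{\f_t}\le\frac Hk+\e
  \qquad\text{on $\PP^N(\Qbar)$.}
\]
\item[\upshape(b)]
The distance from $h_G$ to~$\Ccal$ satisfies
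\[
  \frac{H}{N+1}\le\inf_\f\delta(h_G,\hhat_\f)\le H,
\]
and both constants are best possible.
\end{enumerate}
\end{theorem}

The function $H$ is Lipschitz on~$\Ncal$, so it extends to the uniform
closure~$\overline\Ncal$.

\begin{corollary}
\label{cor:intro}
The closed convex hull of~$\Ccal$ is~$\overline\Ncal$, and the completion
of~$\Ccal$ is the zero set of~$H$ in~$\overline\Ncal$. A nef height~$h_G$ is a
uniform limit of canonical heights if and only if the set $\{P:h_G(P)\le\e\}$
is Zariski dense for every~$\e>0$.
\end{corollary}

By results of Balla\"y~\cite{Ba1,Ba2}, the nef heights with $H=0$ are, up to
additive constants, those of the metrics called \emph{quasi-canonical}
in~\cite{BPRS}. These are the metrics to which Yuan's theorem applies. So on
$\PP^N$ every one of them is a limit of dynamical examples. For instance, the
height that Lee~\cite{Lee} attaches to a H\'enon map is a uniform limit of
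canonical heights of endomorphisms of~$\PP^2$.

The paper~\cite{KS} ends by defining a distance between conjugacy classes,
\[
  \dhat\bigl([\f],[\psi]\bigr)=\inf_{f\in\PGL_{N+1}(\Qbar)}
  \dhat(f^{-1}\circ\f\circ f,\psi),
\]
and asking whether the infimum is always attained. The answer is no.

\begin{theorem}
\label{thm:introquestion}
For every $N\ge1$ there is a morphism $\f:\PP^N\to\PP^N$ of degree~$2$
over~$\QQ(\sqrt2)$, with good reduction everywhere, such that the infimum is
not attained when $\psi$ is the squaring map.
\end{theorem}

The closest earlier result to Theorem~\ref{thm:intro} is due to Bayraktar and
Efe~\cite{BE}. They approximate the heights attached to suitable compact
subsets of~$\CC$ of capacity one by canonical heights of monic polynomials
over~$\ZZ$. In our terms, this is a case with $N=1$, $K=\QQ$ and $H=0$, in
which the metric is standard at the finite places and the point at infinity
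has height zero. With no arithmetic conditions, the shapes of polynomial Julia
sets were studied by Lindsey~\cite{Li} and by Lindsey and Younsi~\cite{LY}.
With no archimedean conditions, finite morphisms to~$\PP^N$ over rings of
integers were constructed in~\cite{CMPT,GLL}.

The proof of Theorem~\ref{thm:intro} has to meet both kinds of condition at
once. We first show that $\delta$ is computed by sums of local suprema. A new
prime of bad reduction therefore counts in full, however small the set on
which it changes the Green function, and so we must control the resultant of
our $N+1$ forms. We begin by solving the approximation problem at each place
separately. We then round $N$ of the local forms to global forms, in such a
way that their common zeros make up a single Galois orbit. B\'ezout's
inequality shows that this orbit has height at most about~$H$. The last form is
made to restrict to a unit on the orbit, and its denominators are removed by a
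version in several variables of the patching argument of Fekete and
Szeg\H{o}~\cite{FS}. This construction loses at most about~$H$, and only near
the chosen orbit. For $k$ different maps the losses can be kept apart, which
explains the term~$H/k$.

\section{Nef heights}
\label{section:nef}

Let $K$ be a number field. For a place~$v$ of~$K$, we let $|\cdot|_v$ extend
the usual absolute value on~$\QQ_v$, we put $n_v=[K_v:\QQ_v]/[K:\QQ]$, and we
write $\CC_v$ for the completion of an algebraic closure of~$K_v$. We put
$\|x\|_v=\max_i|x_i|_v$. A \emph{form} is a homogeneous polynomial in
$X=(X_0,\ldots,X_N)$, and $K[X]_n$ is the space of forms of degree~$n$. Zeros
of forms are always nontrivial zeros, over an algebraically closed field.

\begin{definition}
A \emph{Green function at~$v$} is a function
$G_v:\CC_v^{N+1}\setminus\{0\}\to\RR$ that is a uniform limit of functions
$\frac1m\log\|T(x)\|_v$, where $T=(T_0,\ldots,T_r)$ is a tuple of forms
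in~$K_v[X]_m$ with no common zero. An \emph{adelic Green function over~$K$} is
a family $G=(G_v)$ of Green functions with $G_v=\log\|\cdot\|_v$ for all but
finitely many~$v$. Its height at a point~$P$ with coordinates $x\in L^{N+1}$,
where $L/K$ is finite, is
\[
  h_G(P)=\sum_{w}n_wG_w(x).
\]
Here $w$ runs over the places of~$L$, and $G_w(x)$ means $G_v(\iota x)$ for a
$K$-embedding $\iota:L\to\CC_v$ that induces~$w$. We call $G$ and~$h_G$
\emph{nef} if $h_G\ge0$ on~$\PP^N(\Qbar)$.
\end{definition}

The rule $\|F\|_v=|F|_v\exp(-G_v)$, for linear forms~$F$, identifies adelic
Green functions with the semipositive adelic metrics on~$\Ocal(1)$;
see~\cite{Zh2} and~\cite[\S7]{BoEr}. They are stable under extension of~$K$,
under convex combinations, and under adding a constant at one place. For a
form~$F$ of degree~$n$ we set
\[
  \size{F}_v=\frac1n\log|F|_v-G_v.
\]
This is a function from $\PP^N(\CC_v)$ to $\RR\cup\{-\infty\}$. It is bounded
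above, and it does not change when $F$ is replaced by a power of~$F$.

Let $\Phi=(\Phi_0,\ldots,\Phi_N)$ be a lift over~$K$ of a morphism~$\f$ of
degree $d\ge2$. The functions $G_{\Phi,v}=\lim d^{-n}\log\|\Phi^n\|_v$ form a
nef adelic Green function with height~$\hhat_\f$. Summing Tate's series shows
that
\begin{equation}
  \label{eqn:tate}
  \sup\Bigl|G_{\Phi,v}-\frac1d\log\|\Phi\|_v\Bigr|
  \le\frac1{d-1}\sup\Bigl|\frac1d\log\|\Phi\|_v-\log\|\cdot\|_v\Bigr|.
\end{equation}
We say that $\Phi$ has \emph{good reduction} at a finite place~$v$ if
the~$\Phi_i$ are $v$-integral and their reductions have no common zero. In
that case $G_{\Phi,v}=\log\|\cdot\|_v$.

Let $\bar L$ be the adelic line bundle defined by~$G$. For a subvariety
$Y\subset\PP^N_K$ we put
\[
  H_G(Y)=\frac{\bar L^{\dim Y+1}\cdot Y}{[K:\QQ]\deg Y}.
\]
If $Y$ is the closed point under $P\in\PP^N(\Kbar)$, then $H_G(Y)=h_G(P)$. We
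write $H(G)=H_G(\PP^N)$. The \emph{essential minimum} $\ess(h_G)$ is the
infimum of the numbers~$c$ for which $\{h_G\le c\}$ is Zariski dense. The next
statement collects what we use from Arakelov theory.

\begin{theorem}
\label{thm:zhang}
Let $G$ and~$G'$ be adelic Green functions over~$K$.
\begin{enumerate}
\item[\upshape(a)]
Let $Y\subset\PP^N_K$ be a subvariety of positive dimension, and suppose that
a form $F\in K[X]$ cuts out a prime divisor~$Y'$ on~$Y$. Then
\[
  H_G(Y')\le H_G(Y)+\sum_vn_v\sup\size{F}_v.
\]
\item[\upshape(b)]
$H(G)-H(G')\le(N+1)\sum_vn_v\sup(G_v-G'_v)$.
\item[\upshape(c)]
If $G$ is nef, then $\ess(h_G)\le H(G)\le(N+1)\ess(h_G)$.
\item[\upshape(d)]
Let $G$ be nef, let $\e>0$, and let $S$ be a finite set of places containing
the archimedean places and those with $G_v\ne\log\|\cdot\|_v$. For all
large~$n$, the space $K[X]_n$ has a basis of forms~$F$ with $S$-integral
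coefficients that satisfy $\size{F}_v\le\e$ for all $v\in S$.
\end{enumerate}
\end{theorem}

Parts~(a) and~(b) follow from the induction formula for heights, since the
measures in that formula are positive; see~\cite{CT}. Part~(c) is a case of
Zhang's theorem on successive minima \cite[Theorem~5.2]{Zh1},
\cite[Theorem~1.10]{Zh2}. For~(d), add a small constant to~$G$ at the
archimedean places. By the theorem on successive minima, every subvariety then
has positive height, and the basis is provided by Zhang's arithmetic
Nakai--Moishezon theorem \cite[Theorem~4.2]{Zh1}, \cite[\S1]{Zh2}.

\begin{remark}
\label{remark:Hzero}
There is a Zariski dense set on which $\hhat_\f$ is bounded, namely the points
whose coordinates are roots of unity. Its inverse image under~$\f^n$ is again
dense, and there $\hhat_\f=O(d^{-n})$. Hence $\ess(\hhat_\f)=0$, and
$H(G_\Phi)=0$ by~(c).
\end{remark}

The distance between two heights can be computed one place at a time.

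\begin{proposition}
\label{prop:local}
For adelic Green functions $G$ and~$G'$ over~$K$,
\[
  \sup_{P\in\PP^N(\Qbar)}\bigl(h_G(P)-h_{G'}(P)\bigr)
  =\sum_vn_v\sup(G_v-G'_v).
\]
Consequently
\begin{equation}
  \label{eqn:lipschitz}
  \bigl|H(G)-H(G')\bigr|\le(N+1)\,\delta(h_G,h_{G'}).
\end{equation}
\end{proposition}

\begin{proof}
The left side is clearly at most the right side. The functions $G_v-G'_v$ are
continuous on~$\PP^N(\CC_v)$, and they vanish for $v$ outside a finite
set~$S$. For $v\in S$, embed $\Kbar$ in~$\CC_v$. The image is dense, so we can
choose $P_v\in\PP^N(\Kbar)$ at which $G_v-G'_v$ is close to its supremum. Let
$L/K$ be a finite Galois extension over which all the~$P_v$ are defined. For
each place $w$ of~$L$ above a place $v\in S$, choose a $K$-embedding
$\iota_w:L\to\CC_v$ inducing~$w$. Then $\iota_w^{-1}(P_v)\in\PP^N(L)$. By weak
approximation, some $P\in\PP^N(L)$ is $w$-adically close to
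$\iota_w^{-1}(P_v)$ for all these~$w$, and then $h_G(P)-h_{G'}(P)$ is close to
the right side. The last assertion follows from Theorem~\ref{thm:zhang}(b).
\end{proof}

In particular $H(G)$ depends only on~$h_G$, as the notation of the
introduction requires.

\begin{remark}
Apply the proposition to $\frac1d\log\|\Phi\|_v$ and $\log\|\cdot\|_v$. The
supremum of a form on the unit polydisc is at least the absolute value of each
of its coefficients. So the height of the coefficients of~$\f$ satisfies
\[
  h(\f)\le\sup_{P}\bigl|h(\f(P))-d\,h(P)\bigr|,
\]
with equality for $\f=[ax_0^d:x_1^d:\cdots:x_N^d]$. Thus the constant
$\alpha(N,d)$ of~\cite[\S2]{KS} is equal to~$d$.
\end{remark}

\section{An approximation theorem for Green functions}
\label{section:approx}

Throughout this section, $G$ is a nef adelic Green function over~$K$, and $S$
is a finite set of places containing the archimedean places and those with
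$G_v\ne\log\|\cdot\|_v$. We write $R$ for the ring of $S$-integers of~$K$, and
we recall that $R$ is cocompact in $\prod_{v\in S}K_v$. We prove the following
local form of Theorem~\ref{thm:intro}(a).

\begin{theorem}
\label{thm:approx}
Let $v_0\in S$, let $k\ge1$, and let $\e>0$. There are morphisms
$\PP^N\to\PP^N$ of degree at least~$2$, with lifts
$\Phi^{(1)},\ldots,\Phi^{(k)}$ over~$K$ having good reduction outside~$S$,
such that the functions $u_{t,v}=G_{\Phi^{(t)},v}-G_v$ have the following
properties.
\begin{enumerate}
\item[\upshape(a)]
$|u_{t,v}|\le\e$ for all~$t$ and all $v\in S\setminus\{v_0\}$.
\item[\upshape(b)]
$-H(G)/n_{v_0}-\e\le u_{t,v_0}\le\e$ for all~$t$.
\item[\upshape(c)]
At each point of $\PP^N(\CC_{v_0})$, we have $u_{t,v_0}\ge-\e$ for all but at
most one value of~$t$.
\end{enumerate}
\end{theorem}

We begin with a single place. The following lemma is a relative of Hilbert's
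lemniscate theorem; compare~\cite{BLL} for two complex variables.

\begin{lemma}
\label{lemma:general}
Let $G_v$ be any Green function at~$v$, let $M\ge1$, and let $\e>0$. There are
forms $E_1,\ldots,E_M\in K_v[X]$ of the same degree such that
$\size{E_i}_v\le\e$ everywhere, and such that at each point of~$\PP^N(\CC_v)$
at most~$N$ of the functions $\size{E_i}_v$ are less than~$-\e$.
\end{lemma}

\begin{proof}
We may assume that $G_v=\frac1m\log\|T\|_v$, with $T=(T_0,\ldots,T_r)$ as in
the definition.

Suppose first that $v$ is finite. The closure of $T(\PP^N)$ in~$\PP^r$ over
the valuation ring of~$K_v$ has a special fiber~$W$ of dimension~$N$. By prime
avoidance, we can choose homogeneous polynomials $Q_1,\ldots,Q_M$ of positive
degree over the residue field, one after another, so that $Q_i$ vanishes on no
irreducible component of any of the sets
\[
  W\cap\{Q_j=0\text{ for }j\in J\},\qquad J\subset\{1,\ldots,i-1\}.
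\]
Then no $N+1$ of the~$Q_i$ have a common zero on~$W$. Replace them by powers
having a common degree, lift them to the valuation ring, and put $E_i=Q_i(T)$.
We have $\size{E_i}_v\le0$, with equality at~$P$ unless $Q_i$ vanishes at the
reduction of~$T(P)$. This proves the lemma for finite~$v$.

Now let $v$ be archimedean. For a large integer~$j$, put
\[
  T^{[j]}=(T_0^j,\ldots,T_r^j)
  \qquad\text{and}\qquad
  y(x)=T^{[j]}(x)/\|T(x)\|^j.
\]
Choose $a_1,\ldots,a_M$ independently and uniformly at random in the unit
polydisc of~$\CC^{r+1}$, and let
\[
  f_i=\min\bigl\{|a_i\cdot y|,\ |\bar a_i\cdot y|\bigr\},
\]
where the dot is the bilinear product. Each $f_i$ is a function
on~$\PP^N(\CC)$ with Lipschitz constant at most~$Cj$, where $C>0$ depends only
on~$T$. Some coordinate of~$y(x)$ has modulus~$1$. So at a given point the
independent events $f_i\le\tau$ each have probability at most~$2\tau^2$.

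Take $\tau=2Cj^{-N-1}$, and take a $j^{-N-2}$-dense subset of~$\PP^N(\CC)$
with $O(j^{2N(N+2)})$ elements. The probability that $N+1$ of the~$f_i$ are at
most~$\tau$ at some point of this subset is
\[
  O\bigl(j^{2N(N+2)-2(N+1)^2}\bigr)=O(j^{-2}).
\]
Hence for large~$j$ we can choose the~$a_i$ so that, at every point
of~$\PP^N(\CC)$, all but at most~$N$ of the~$f_i$ are at least~$Cj^{-N-1}$.
Put
\[
  E_i=(a_i\cdot T^{[j]})(\bar a_i\cdot T^{[j]}).
\]
This form has real coefficients if $K_v=\RR$, and
\[
  \frac{\log f_i}{mj}\le\size{E_i}_v\le\frac{\log(r+1)}{mj}.
\]
The lemma follows on taking $j$ large.
\end{proof}

We next pass from local forms to global ones. Fix a prime~$\gq$ of~$R$.

\begin{definition}
Let $0\le i\le N$. A sequence of forms $F_1,\ldots,F_i\in R[X]$ is
\emph{admissible} if the subscheme $Y\subset\PP^N_R$ that they define has the
following properties. Every fiber of~$Y$ has dimension~$N-i$, the
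fiber~$Y_\gq$ is smooth, and if $i=N$, then $Y_\gq$ is irreducible.
\end{definition}

\begin{remark}
\label{remark:admissible}
By the Jacobian criterion and properness, such a scheme~$Y$ is smooth over an
open neighborhood of~$\gq$ in $\operatorname{Spec}R$. A smooth complete
intersection of positive dimension is geometrically irreducible. So if $i<N$,
then $Y_K$, $Y_\gq$, and all but finitely many other fibers are geometrically
irreducible. If $i=N$, then over the local ring at~$\gq$ the scheme~$Y$ is
finite, \'etale and local, so $Y_K$ is a single reduced closed point.
\end{remark}

The next proposition combines two known devices. Smith~\cite{Smith} rounds a
real polynomial to an integral one and forces irreducibility by a congruence.
Charles~\cite{Ch} rules out vertical components by first restricting a section
to a horizontal curve.

\begin{proposition}
\label{prop:round}
Let $F_1,\ldots,F_i$ be admissible, with $i<N$, and let $\e>0$. The following
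holds for all large~$n$. Given forms $A_v\in K_v[X]_n$ with
$\size{A_v}_v\le1$, one for each $v\in S$, there is a form $F\in R[X]_n$ such
that $F_1,\ldots,F_i,F$ is admissible and
\[
  \size{F-A_v}_v\le\e\qquad\text{for all $v\in S$.}
\]
\end{proposition}

\begin{proof}
Let $Y$ be the scheme defined by $F_1,\ldots,F_i$, and let $D=[K:\QQ]$. We
first make some choices that do not depend on~$n$. Choose a point
$P\in Y(\Kbar)$, with coordinates~$x$ that are integers of a finite extension
$L/K$. Choose a form $U\in R[X]$ that vanishes at~$P$ but not on~$Y_K$, and a
variable~$X_l$ that does not vanish on~$Y_K$. By Theorem~\ref{thm:zhang}(d)
there is a form $T\in R[X]$ of positive degree that does not vanish on~$Y_K$
and has $\size{T}_v\le\e/2$ for $v\in S$. Finally, choose an integer $q\ge1$
that is divisible
\begin{itemize}
\item by $\gq$ and by at least one other prime of~$R$,
\item by every rational prime $p\le2D$, and
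\item by each of the finitely many primes~$\gp$ of~$R$ such that $Y_\gp$ is
  reducible or $UTX_l$ vanishes on~$Y_\gp$.
\end{itemize}

\emph{Step 1: the primes dividing~$q$.}
For large~$n$ we choose a form of degree~$n$ modulo each prime $\gp$ of~$R$
dividing~$q$. If $\gp\ne\gq$, we take one that is nonzero at the reductions
of~$P$ and at a chosen closed point of each component of~$Y_\gp$. If $\gp=\gq$
and $i<N-1$, we take one that cuts out a smooth divisor on~$Y_\gq$. It exists
by Poonen's Bertini theorem~\cite[Theorem~1.1]{Po}. If $\gp=\gq$ and $i=N-1$,
then $Y_\gq$ is a smooth, geometrically irreducible, projective curve over a
finite field. On such a curve every divisor class of sufficiently large degree
contains a prime divisor, by Weil's Riemann hypothesis for the characters of
the class group~\cite[Chapter~9]{Ro}. Also every section of~$\Ocal(n)$ on the
curve comes from a form when $n$ is large. So we may take a form that cuts out
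one reduced closed point. Let $F^*\in R[X]_n$ have all of these reductions.

\emph{Step 2: rounding.}
Let $B_1,\ldots,B_s\in R[X]_n$ be a basis of~$K[X]_n$ with
$\size{B_j}_v\le\e/4$ for $v\in S$. Write $(A_v-F^*)/q=\sum_jc_{j,v}B_j$, and
choose $c_j\in R$ so that the numbers $|c_j-c_{j,v}|_v$ are bounded in terms
of~$K$ and~$S$. Since $s=O(n^N)$, the form $F'=F^*+q\sum_jc_jB_j$ satisfies
\[
  \size{F'-A_v}_v\le\e/2\qquad\text{for $v\in S$}
\]
when $n$ is large. By Step~1 we have $F'(x)\ne0$.

\emph{Step 3: the remaining primes.}
Let $W=qUT^aX_l^b$, where $0\le b<\deg T$ and $a$ are chosen so that
$\deg W=n$. We take $F=F'+tW$ for a suitable integer $t\ge1$. Whatever~$t$ is,
we have $F\equiv F^*\pmod q$ and $F(x)=F'(x)$.

Suppose that $F$ vanishes on a component of~$Y_\gp$. By Step~1, $\gp$ does not
divide~$q$. Thus $Y_\gp$ is irreducible, and $F$ vanishes at the reductions
of~$P$. It follows that $\gp$ divides $\gamma=\operatorname{N}_{L/K}F'(x)$.
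Now $\gamma$ is a nonzero element of~$R$ that does not depend on~$t$, and
$\log|\gamma|_v\le O(n)$ for $v\in S$. By the product formula, the primes
of~$R$ dividing~$\gamma$ lie over $O(n/\log n)$ rational primes. Moreover $W$
does not vanish on~$Y_\gp$, so $\gp$ excludes at most one class of~$t$ modulo
its residue characteristic.

We must therefore avoid at most~$D$ residue classes modulo each of
$\omega=O(n/\log n)$ primes, all larger than~$2D$. By inclusion and exclusion,
at least $2^{-\omega}\tau-(D+1)^\omega$ integers $t\in[1,\tau]$ do so. Hence
we can choose~$t$ with $\log t=o(n)$, and then $F_1,\ldots,F_i,F$ is
admissible. Since $\size{tW}_v\le\e/2+o(1)$, we have $\size{F-A_v}_v\le\e$ for
large~$n$.
\end{proof}

The last of our $N+1$ forms has to be a unit outside~$S$ at the common zeros
of the others. For the moment we allow it to have denominators. The only
obstruction is then the product formula.

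\begin{lemma}
\label{lemma:unit}
Let $P\in\PP^N(\Kbar)$, let $L=K(P)$, and let $x\in L^{N+1}$ be coordinates
of~$P$. For $v\in S$, let $A_v\in K_v[X]_m$ be a form that vanishes at no
conjugate of~$P$. Suppose that
\begin{equation}
  \label{eqn:balance}
  h_G(P)+\sum_{v\in S}\sum_{w\mid v}n_w\size{A_v}_w(P)=0,
\end{equation}
where $w$ runs over places of~$L$. Then there is a sequence of forms
$F\in K[X]$ such that $|F(x)|_w=\|x\|_w^{\deg F}$ for all~$w$ not above~$S$,
and such that $\exp\size{F}_v$ tends to $\exp\size{A_v}_v$ uniformly
on~$\PP^N(\CC_v)$ for each $v\in S$.
\end{lemma}

\begin{proof}
Let $\xi$ be an idele of~$L$ with $\xi_w=A_v(x)$ for $w\mid v$ and $v\in S$,
and with $|\xi_w|_w=\|x\|_w^m$ at the other places.
Equation~\eqref{eqn:balance} says that $\xi$ has norm one. The group of idele
classes of norm one is compact. So there are integers $l\to\infty$ and
elements $u_l\in L^*$ such that $u_l\xi^{-l}\to1$ in the idele group. For
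large~$l$ in this sequence we have $|u_l|_w=\|x\|_w^{ml}$ at all~$w$ not
above~$S$, and $u_l/A_v(x)^l\to1$ in $L\otimes_KK_v$ for $v\in S$.

Fix $e$ so large that evaluation at~$x$ maps $K[X]_{me}$ onto~$L$. There are
forms $\Delta_{v,l}\in K_v[X]_{me}$, tending to~$0$, with
\[
  \Delta_{v,l}(x)=A_v(x)^e\bigl(u_l/A_v(x)^l-1\bigr).
\]
Then $A_{v,l}=A_v^{l-e}(A_v^e+\Delta_{v,l})$ has degree~$ml$, and
$A_{v,l}(x)=u_l$. Put $a=\exp\size{A_v}_v$. We have
\[
  \exp\size{A_{v,l}}_v=a^{1-e/l}\,b_l^{1/ml},
\]
where $b_l$ tends uniformly to the bounded function~$a^{me}$. For any
$\eta>0$, the right side tends to~$a$ uniformly on $\{a\ge\eta\}$, and it is
eventually at most~$2\eta$ on $\{a<\eta\}$. So it tends to~$a$ uniformly.

Finally, for each~$l$, weak approximation in the affine $K$-space
$\{F\in K[X]_{ml}:F(x)=u_l\}$ gives a form~$F$ whose coefficients are as close
as we wish to those of~$A_{v,l}$ for every $v\in S$.
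\end{proof}

We now remove the denominators. The method is that of Fekete and
Szeg\H{o}~\cite{FS}, which Rumely~\cite{Ru} extended to curves. In one
variable, one takes a high power of a monic polynomial, so that its first few
coefficients are integers, and then corrects the others one at a time. Here
the powers of the ideal $(F_1,\ldots,F_N)$ replace the filtration by degree.

\begin{proposition}
\label{prop:patch}
Let $F_1,\ldots,F_N\in R[X]$ and $F_0\in K[X]$ be forms of positive degree.
Suppose that $F_1,\ldots,F_N$ define a subscheme $Y\subset\PP^N_R$ with finite
fibers, and that
\begin{equation}
  \label{eqn:unit}
  |F_0(x)|_v=\|x\|_v^{\deg F_0}
\end{equation}
for all $v\notin S$ and all common zeros $x\in\CC_v^{N+1}$ of
$F_1,\ldots,F_N$. Then for every $\e>0$ there is a morphism $\PP^N\to\PP^N$ of
degree at least~$2$, with a lift~$\Phi$ over~$K$ having good reduction
outside~$S$, such that
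\[
  \Bigl|G_{\Phi,v}-\max_{0\le i\le N}\frac{\log|F_i|_v}{\deg F_i}\Bigr|\le\e
  \qquad\text{for all $v\in S$.}
\]
\end{proposition}

\begin{proof}
Replacing the~$F_i$ by powers, we may assume that they all have the same
degree~$m$, with $(\log4)/m\le\e/2$. By~\eqref{eqn:unit}, the forms
$F_0,\ldots,F_N$ have no common zero over~$\Kbar$. Let $I$ be the ideal
of~$K[X]$ generated by $F_1,\ldots,F_N$, and put
\begin{gather*}
  V_t=K[X]_{mt},\qquad\Lambda_t=R[X]_{mt},\\
  \rho_v=\max\bigl\{|F_0|_v,\,2|F_1|_v,\,\ldots,\,2|F_N|_v\bigr\}.
\end{gather*}

\emph{Step 1: for each $r\ge1$, we have $F_0^j\in\Lambda_j+I^r$ for all
sufficiently divisible~$j$.}

Let $Z\subset\PP^N_K$ be the subscheme defined by~$I^r$, and let $\Zcal$ be
its schematic closure in~$\PP^N_R$. It is supported in~$Y$, so it is finite
and flat over~$R$. Thus $\Gamma_j=H^0(\Zcal,\Ocal(mj))$ is a lattice in
$H^0(Z,\Ocal(mj))$. We claim that the restriction of~$F_0^j$ lies
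in~$\Gamma_j$ when $j$ is sufficiently divisible. This can be checked prime by
prime, and only the finitely many primes~$\gp$ that divide denominators
of~$F_0$ need attention.

Over the complete valuation ring~$\Ocal_\gp$, the scheme $\Zcal$ is the
spectrum of a semilocal ring~$B$, so $\Ocal(m)$ has a generator~$\tau$ on it.
Let $y=F_0/\tau\in B\otimes K_\gp$. By~\eqref{eqn:unit}, every eigenvalue of
multiplication by~$y$ has absolute value~$1$. Hence the characteristic
polynomial of~$y$ has coefficients in~$\Ocal_\gp$, and its constant term is a
unit. It follows that $B'=B[y]$ is finite over~$\Ocal_\gp$ and that $y$ is a
unit of~$B'$. Choose~$a$ with $\gp^aB'\subset B$. The ring $B'/\gp^aB'$ is
finite, so some power of~$y$ lies in $1+\gp^aB'\subset B$. This proves the
claim.

For large~$j$, the map $\Lambda_j\to\Gamma_j$ is onto by Serre's vanishing
theorem, and the kernel of $V_j\to H^0(Z,\Ocal(mj))$ is $I^r\cap V_j$. This
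completes Step~1.

\emph{Step 2: there is a constant~$C$ such that for every $t\ge0$,}
\begin{equation}
  \label{eqn:decompose}
  V_t=\Lambda_t+\Bcal_t+(I\cap V_t),
\end{equation}
\emph{where $\Bcal_t$ is the set of $B\in V_t$ with $|B|_v\le C\rho_v^t$
on~$\CC_v^{N+1}$ for all $v\in S$.}

Using Step~1, fix~$e$ with $F_0^e\in\Lambda_e+I$, so large that every form of
degree at least~$me$ lies in the ideal $(F_0,\ldots,F_N)$. Every form over~$K$
is the sum of a form over~$R$ and a form whose coefficients are bounded at the
places of~$S$ in terms of~$K$ and~$S$. Also $\rho_v(x)\gg\|x\|_v^m$, since
the~$F_i$ have no common zero. So we can choose~$C$ such that
$V_t=\Lambda_t+\Bcal_t$ for all $t<2e$.

If $t\ge2e$, write $t=ae+s$ with $e\le s<2e$. The choice of~$e$ gives
$V_t\subset F_0^{ae}V_s+I$. Moreover $F_0^{ae}\Lambda_s\subset\Lambda_t+I$,
and $F_0^{ae}\Bcal_s\subset\Bcal_t$ because $|F_0|_v\le\rho_v$. This
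proves~\eqref{eqn:decompose}.

\emph{Step 3: patching.}
For $\mu\in\NN^N$, write $F^\mu=F_1^{\mu_1}\cdots F_N^{\mu_N}$ and
$|\mu|=\sum\mu_i$. Choose $r\ge1$ with
$C\sum_{|\mu|\ge r}2^{-|\mu|}\le\frac12$, and then choose $j\ge r$ as in
Step~1. For $i\le j$ we have $I^i\cap V_j=\sum_{|\mu|=i}F^\mu V_{j-i}$,
so~\eqref{eqn:decompose} gives
\[
  I^i\cap V_j\subset
  \Lambda_j+\sum_{|\mu|=i}F^\mu\Bcal_{j-i}+(I^{i+1}\cap V_j).
\]
We apply this for $i=r,r+1,\ldots,j$. Since $I^{j+1}\cap V_j=0$, we obtain
\[
  F_0^j=F+\sum_{r\le|\mu|\le j}F^\mu B_\mu
  \qquad\text{with $F\in\Lambda_j$ and $B_\mu\in\Bcal_{j-|\mu|}$.}
\]
Thus $F\equiv F_0^j\pmod I$. Since
$|F^\mu B_\mu|_v\le C2^{-|\mu|}\rho_v^j$, we also have
\begin{equation}
  \label{eqn:patched}
  |F-F_0^j|_v\le\tfrac12\rho_v^j\qquad\text{for $v\in S$.}
\end{equation}

\emph{Step 4: the morphism.}
Let $\Psi=(F,F_1^j,\ldots,F_N^j)$. The scheme~$Y$ is defined by $N$ equations
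in~$\PP^N_R$, so each of its irreducible components has dimension at
least~$1$. As its fibers are finite, every component is horizontal. Hence for
$v\notin S$, each common zero of $F_1,\ldots,F_N$ modulo~$v$ is the reduction
of a common zero $x\in\CC_v^{N+1}$ with $\|x\|_v=1$. There we have
$|F(x)|_v=|F_0(x)|_v^j=1$. So $\Psi$ has good reduction outside~$S$.

Let $v\in S$. By~\eqref{eqn:patched} we have $\|\Psi\|_v\le\frac32\rho_v^j$,
and $|F|_v\ge\frac12\rho_v^j$ wherever $\rho_v=|F_0|_v$. Everywhere else,
$|F_i^j|_v=2^{-j}\rho_v^j$ for some $i\ge1$. Therefore
\[
  \Bigl|\frac{\log\|\Psi\|_v}{mj}-\max_{0\le i\le N}\frac{\log|F_i|_v}{m}\Bigr|
  \le\frac{\log4}m\le\frac\e2.
\]
Let $\Phi$ be obtained by raising each coordinate of~$\Psi$ to the power~$l$.
It has degree $d=mjl$ and good reduction outside~$S$, and the function
$\frac1d\log\|\Phi\|_v$ does not depend on~$l$. By~\eqref{eqn:tate}, it is
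within~$\e/2$ of~$G_{\Phi,v}$ when $l$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:approx}}]
Assume that $\e\le\frac14$. It suffices to prove the theorem with $O(\e)$ in
place of~$\e$, where the implied constants depend only on $N$, $K$ and~$S$.

For each $v\in S$, apply Lemma~\ref{lemma:general} to $G_v+3\e$ with
$M=k(N+1)$. We label the resulting forms $E_{v,t,i}$, with $1\le t\le k$ and
$0\le i\le N$. After taking powers, they all have the same degree~$m$. We may
take $m$ so large that $\e m\ge\log2$ and, if $v_0$ lies over a rational
prime~$p$, so that $\e m\ge[K:\QQ]\log p$. Measured against~$G_v$, these forms
satisfy $\size{E_{v,t,i}}_v\le4\e$ everywhere, and
\begin{equation}
  \label{eqn:general}
  \#\bigl\{(t,i):\size{E_{v,t,i}}_v(Q)<2\e\bigr\}\le N
  \quad\text{for all $Q\in\PP^N(\CC_v)$.}
\end{equation}

Fix~$t$, and write $E_{v,i}$ for~$E_{v,t,i}$. The empty sequence is
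admissible. Applying Proposition~\ref{prop:round} $N$ times, we find an
admissible sequence $F_1,\ldots,F_N$ and integers $j_i\ge1$ with
$\deg F_i=mj_i$ and
\[
  \size{F_i-E_{v,i}^{j_i}}_v\le\e\qquad\text{for $v\in S$.}
\]
Since $\e m\ge\log2$, the triangle inequality gives, for $v\in S$,
\begin{equation}
  \label{eqn:Fi}
  \size{F_i}_v\le5\e\ \text{ everywhere,}\qquad
  \size{F_i}_v\ge\e\ \text{ wherever }\size{E_{v,i}}_v\ge2\e.
\end{equation}
For $v\notin S$ we have $\size{F_i}_v\le0$.

By Remark~\ref{remark:admissible}, each $F_i$ cuts out a prime divisor on the
$K$-variety defined by its predecessors, and the common zeros of
$F_1,\ldots,F_N$ are the conjugates of a single point~$P$. We apply
Theorem~\ref{thm:zhang}(a) $N$ times to get
\[
  0\le h_G(P)\le H(G)+O(\e).
\]
At each conjugate of~$P$ we have $\size{E_{v,i}}_v<2\e$ for $1\le i\le N$,
by~\eqref{eqn:Fi}. So $2\e\le\size{E_{v,0}}_v\le4\e$ there,
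by~\eqref{eqn:general}. Thus the number
\[
  c=h_G(P)+\sum_{v\in S}\sum_{w\mid v}n_w\size{E_{v,0}}_w(P)
\]
satisfies $0\le c\le H(G)+O(\e)$.

Choose $\kappa_v\in K_v^*$ for $v\in S$ so that the numbers
$c_v=-\frac1m\log|\kappa_v|_v$ satisfy
\[
  c_v\ge0,\qquad\sum_{v\in S}n_vc_v=c,\qquad
  c_v\le\e\quad\text{for $v\ne v_0$.}
\]
If $v_0$ is archimedean, we can do this with $\kappa_v=1$ for $v\ne v_0$. If
$v_0$ lies over~$p$, we let $\kappa_{v_0}$ be the largest power of~$p$ with
$n_{v_0}c_{v_0}\le c$. The remainder is at most $(\log p)/m$, and we assign it
to one archimedean place. In either case $c_{v_0}\le H(G)/n_{v_0}+O(\e)$.

The forms $A_v=\kappa_vE_{v,0}$ satisfy~\eqref{eqn:balance}. Put
\[
  g_v=\max\bigl\{\size{A_v}_v,\size{F_1}_v,\ldots,\size{F_N}_v\bigr\}.
\]
By~\eqref{eqn:general} and~\eqref{eqn:Fi}, we have $-c_v\le g_v\le5\e$
everywhere, and $g_v\ge0$ wherever $\size{E_{v,i}}_v\ge2\e$ for some $i\ge1$.
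Since $g_v$ is bounded below, Lemma~\ref{lemma:unit} gives a form
$F_0\in K[X]$ that satisfies~\eqref{eqn:unit} and has
\[
  \Bigl|\max_{0\le i\le N}\size{F_i}_v-g_v\Bigr|\le\e
  \qquad\text{for $v\in S$.}
\]
Proposition~\ref{prop:patch} now gives a lift~$\Phi^{(t)}$, with good
reduction outside~$S$, such that $|u_{t,v}-g_v|\le2\e$ for $v\in S$. This
proves~(a) and~(b).

If $u_{t,v_0}(Q)<-2\e$, then $\size{E_{v_0,t,i}}_{v_0}(Q)<2\e$ for all
$1\le i\le N$. By~\eqref{eqn:general}, this cannot happen at the same point~$Q$
for two values of~$t$. This proves~(c).
\end{proof}

\section{Density properties}
\label{section:density}

We now deduce the statements about heights.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:intro}}]
(a) Choose $S$ and~$v_0$, and apply Theorem~\ref{thm:approx}. The function
$-\frac1k\sum_tu_{t,v}$ vanishes for $v\notin S$. It takes values in
$[-\e,\e]$ for $v\in S\setminus\{v_0\}$, and in $[-\e,H/(kn_{v_0})+\e]$ for
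$v=v_0$. Summing over the places gives~(a) with $\e\,\#S$ in place of~$\e$.

(b) The upper bound is the case $k=1$ of~(a). The lower bound follows
from~\eqref{eqn:lipschitz} and Remark~\ref{remark:Hzero}.

To see that the constants are best possible, let $K=\QQ$, let $c>0$, and take
$G_v=\log\|\cdot\|_v$ at every finite place. If $G_\infty=\log\|\cdot\|+c$,
then $H=(N+1)c$, and $h_G$ is at distance~$c$ from the canonical height~$h$ of
the squaring map. So the lower bound is an equality.

Now take instead
\[
  G_\infty(x)=\log\max\bigl\{\exp(c)|x_0|,|x_1|,\ldots,|x_N|\bigr\}.
\]
The hyperplane $X_0=0$ has height zero, and the curvature measure at infinity
is supported on the torus $\exp(c)|x_0|=|x_1|=\cdots=|x_N|$, where
$\size{X_0}_\infty=-c$. So the induction formula gives $H=c$. By the product
formula, $h_G\ge c$ off that hyperplane. Every canonical height has essential
minimum zero, so $\delta(h_G,\hhat_\f)\ge c$ for all~$\f$. Thus the upper
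bound is an equality.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:intro}}]
The set $\overline\Ncal$ is complete and convex, and it contains~$\Ccal$. By
Theorem~\ref{thm:intro}(a), the convex hull of~$\Ccal$ is dense in it.
By~\eqref{eqn:lipschitz}, the inequalities of Theorem~\ref{thm:intro}(b)
extend by continuity to~$\overline\Ncal$. They show that the closure
of~$\Ccal$ is the zero set of~$H$. The last assertion follows from
Theorem~\ref{thm:zhang}(c).
\end{proof}

Theorem~\ref{thm:approx} also shows that once a single place is left free,
there is no constraint at all on the others.

\begin{corollary}
\label{cor:strong}
Let $S$ be a finite set of places of~$K$ containing the archimedean places,
and let $G_v$ be an arbitrary Green function at each $v\in S$. Put
$G_v=\log\|\cdot\|_v$ for $v\notin S$. Consider the lifts~$\Phi$ over~$K$ of
degree at least~$2$ that have good reduction outside~$S$.
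\begin{enumerate}
\item[\upshape(a)]
For any $v_0\in S$, the family $(G_v)_{v\in S\setminus\{v_0\}}$ is a uniform
limit of families $(G_{\Phi,v})_{v\in S\setminus\{v_0\}}$.
\item[\upshape(b)]
The whole family $(G_v)_{v\in S}$ is a uniform limit of families
$(G_{\Phi,v})_{v\in S}$ if and only if $h_G\ge0$ and $H(G)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For~(a), add a large constant to~$G_{v_0}$, so that $G$ becomes nef, and apply
Theorem~\ref{thm:approx}. In~(b), the conditions are sufficient by the same
theorem. They are necessary because they hold for each~$G_\Phi$ and pass to
uniform limits.
\end{proof}

\begin{remark}
Take $K=\QQ$ and fix a prime~$p$. By~(a), every Green function at the real
place is a uniform limit of Green functions of endomorphisms of~$\PP^N$
over~$\ZZ[1/p]$. Part~(b) says exactly which ones are limits of Green
functions of endomorphisms over~$\ZZ$.
\end{remark}

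\section{Conjugation and the $\PGL$-invariant distance}
\label{section:pgl}

Let $\psi$ be the squaring map. The canonical height of $f^{-1}\circ\f\circ f$
is $\hhat_\f\circ f$. Writing $A$ for a matrix of~$f^{-1}$, we find that
\[
  \dhat\bigl([\f],[\psi]\bigr)
  =\inf_{A\in\GL_{N+1}(\Qbar)}\delta(h\circ A,\hhat_\f).
\]
In the example below, a best choice of~$A$ would require a unit of a
prescribed size. Units come arbitrarily close to that size, but none has it.

Let $K=\QQ(\sqrt2)\subset\RR$, let $b=2+\sqrt2$ and $b'=2-\sqrt2$, and let
\[
  \f=[\,bx_1^2-x_0^2:b'x_0^2-x_1^2:x_2^2:\cdots:x_N^2\,].
\]
The polynomial
\begin{equation}
  \label{eqn:cubic}
  b'z^3+z^2-z-b
\end{equation}
changes sign between $1.6$ and~$1.62$. Let $r$ be a root in this interval, and
put $\beta=b'r+1$ and $\alpha=r\beta$. Then
\begin{equation}
  \label{eqn:fixed}
  \alpha^2=\alpha+b\beta,\quad\beta^2=b'\alpha+\beta,\quad
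  3<\alpha<3.2,\quad1.9<\beta<2.
\end{equation}
The following is a precise form of Theorem~\ref{thm:introquestion}.

\begin{theorem}
\label{thm:question}
Let $\lambda=\frac12\log(\alpha\beta)$. The morphism~$\f$ has good reduction
everywhere, and $\dhat([\f],[\psi])=\lambda$. However,
$\delta(h\circ A,\hhat_\f)>\lambda$ for every $A\in\GL_{N+1}(\Qbar)$.
\end{theorem}

\begin{proof}
Let $\Phi(x,y)=(by^2-x^2,\,b'x^2-y^2)$. Since $bb'=2$, the equation
$\Phi(x,y)=(x',y')$ is equivalent to
\begin{equation}
  \label{eqn:inverse}
  x^2=x'+by',\qquad y^2=b'x'+y'.
\end{equation}
This shows that $\Phi$, and with it the given lift of~$\f$, has good reduction
at every finite place.

\emph{The Green functions at infinity.}
Let $\sigma$ be the given real place of~$K$, and let $\sigma'$ be the other
one. Put $\nu(x,y)=\max\{|x|/\alpha,|y|/\beta\}$ on~$\CC^2$.
By~\eqref{eqn:fixed} and~\eqref{eqn:inverse} we have $\nu^2\le\nu\circ\Phi$
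and $\Phi(\pm\alpha,\beta)=(\alpha,\beta)$. The coordinates of
$\Phi\circ\Phi$ are
\begin{gather*}
  (3-2\sqrt2)x^4+2\sqrt2\,x^2y^2-(4+3\sqrt2)y^4,\\
  (3\sqrt2-4)x^4-2\sqrt2\,x^2y^2+(3+2\sqrt2)y^4.
\end{gather*}
For $|x|\le3.2$ and $|y|\le2$, their absolute values are at most $270$
and~$235$. So $\nu\circ\Phi\circ\Phi\le125\,\nu^4$. We iterate these two
inequalities, and note that $\frac13\log125=\log5<2\lambda$. This gives
\begin{equation}
  \label{eqn:green}
  \log\nu\le G_{\Phi,\sigma}\le\log\nu+2\lambda,
  \qquad G_{\Phi,\sigma}(\pm\alpha,\beta)=0.
\end{equation}
Exchanging $b$ and~$b'$ conjugates~$\Phi$ by the exchange of $x$ and~$y$.
So~\eqref{eqn:green} also holds at~$\sigma'$, with $\alpha$ and~$\beta$
interchanged. The Green function of~$\f$ at a place~$v$ is the maximum of
$G_{\Phi,v}(x_0,x_1)$ and the $\log|x_i|_v$ with $i\ge2$.

\emph{The upper bound.}
Let $a$ be an algebraic number with $a^n=(1+\sqrt2)^l$, where $n\ge1$ and
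$l\in\ZZ$, and let $A=\operatorname{diag}(a,a^{-1},1,\ldots,1)$. Then $a$ is a
unit, so the finite places contribute nothing to $h\circ A-\hhat_\f$. We have
$|a|_w=s$ above~$\sigma$ and $|a|_w=s^{-1}$ above~$\sigma'$, where
$s=(1+\sqrt2)^{l/n}$. Let $s$ tend to $\sqrt{\beta/\alpha}$. Above~$\sigma$,
the function $\log\|Ax\|_w$ then tends uniformly to
\[
  \max\bigl\{\lambda+\log\nu(x_0,x_1),\ \log|x_2|,\ \ldots,\ \log|x_N|\bigr\}.
\]
By~\eqref{eqn:green}, this is within~$\lambda$ of the Green function of~$\f$.
The same holds above~$\sigma'$, with $\alpha$ and~$\beta$ interchanged. Hence
$\dhat([\f],[\psi])\le\lambda$.

\emph{The lower bound.}
Suppose that $h\circ A-\hhat_\f\le\lambda$ for some~$A$. Restrict to the
invariant line $x_2=\cdots=x_N=0$, and keep two rows of~$A$ whose first two
columns form an invertible matrix. Discarding coordinates does not increase
the height, so we may assume that $N=1$. We may also assume that $\det A=1$.
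Let $p$ and~$q$ be the columns of~$A$, and let $L\supset K$ be a number field
containing their entries. By Proposition~\ref{prop:local},
\[
  \sum_wn_ws_w\le\lambda,\qquad\text{where}\quad
  s_w=\sup_x\bigl(\log\|Ax\|_w-G_{\Phi,w}(x)\bigr).
\]

At a finite place, $s_w=\log\max\{\|p\|_w,\|q\|_w\}\ge0$. At a place
above~$\sigma$, write $|\cdot|$ for the Euclidean norm. Evaluating at
$(\pm\alpha,\beta)$, and bounding a maximum below by an average, we get
\[
  \exp(2s_w)\ge\max_{i,\pm}|{\pm\alpha}p_i+\beta q_i|^2
  \ge\frac{\alpha^2|p|^2+\beta^2|q|^2}2
  \ge\alpha\beta\,|p|\,|q|\ge\alpha\beta.
\]
Thus $s_w\ge\lambda$, and the same is true above~$\sigma'$. The archimedean
weights~$n_w$ add up to~$1$, so all of these inequalities are equalities. It
follows that $\|p\|_w\le1$ at the finite places, that $|p|^2=1/r$
above~$\sigma$, and that $|p|^2=r$ above~$\sigma'$.

Let $p_i$ be a nonzero entry of~$p$. Then $|p_i|_w^2$ is at most $1$, $1/r$
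and~$r$ at these three kinds of places. The places above~$\sigma$ and those
above~$\sigma'$ each have total weight~$\frac12$, so the product formula
forces equality everywhere. Thus $p_i$ is a unit, and $1/r=p_i\bar p_i$ under
a complex embedding above~$\sigma$. So $r$ is a unit, and so are all its
conjugates over~$K$.

The coefficients of~\eqref{eqn:cubic} have valuations $1,0,0,1$ at the
prime~$\sqrt2$. By the Newton polygon, exactly one of its roots is a $2$-adic
unit. Hence $r$ has no other conjugate over~$K$, and so $r$ is a unit of~$K$.
This is impossible, because $1<r<1+\sqrt2$.
\end{proof}

We end with a problem about degrees. If $h_G\notin\Ccal$, then the degrees of
morphisms over~$K$ whose canonical heights tend to~$h_G$ must tend to
infinity, by the finiteness theorem of~\cite{KS}. Our proof uses recurrence in
an idele class group, and it gives no useful upper bound for them.

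\begin{question}
Let $G$ be a nef adelic Green function over~$K$ with $H(G)=0$, and suppose
that each $G_v-\log\|\cdot\|_v$ is H\"older continuous. Is there a
constant~$C$ such that, for every small $\e>0$, some morphism~$\f$ over~$K$ of
degree at most~$\e^{-C}$ satisfies $\delta(h_G,\hhat_\f)\le\e$?
\end{question}

\end{document}
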